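\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newenvironment{reminder}[1]{\par\medskip\noindent{\bf Reminder of #1.} \em}{\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\dm}{d_{\min}}
\newcommand{\td}{\tilde{d}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\E}{\mathbb{E}}

\title{Tight Subquadratic Approximation Algorithms for\\ Min-Radius and Min-Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The min-distance between two nodes of a directed graph is the smaller of their two one-way distances. Abboud, Vassilevska Williams and Wang showed that, under plausible conjectures, no truly subquadratic algorithm approximates the corresponding radius or diameter within a constant smaller than $2$. They also gave a $3$-approximation for the radius of a DAG in $\tO(m\sqrt n)$ time. In general directed graphs, the best factor known in subquadratic time has been $3$ for both problems since 2019, and it is larger for the eccentricities. We show that the right threshold for all three problems is $2$. In particular, for every fixed $\eps>0$ we obtain:
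\begin{itemize}
\item A $(2+\eps)$-approximation of the min-radius, the min-diameter and \emph{all} min-eccentricities of a weighted directed graph in $\tO(m\sqrt n)$ time. For the eccentricities, a truly subquadratic algorithm with $\eps=0$ would refute the Orthogonal Vectors Conjecture. For the radius and diameter of unweighted graphs we achieve the factor $2$ itself, in $\tO(mn^{2/3})$ time.
\item Near-linear time algorithms: a $2$-approximation of the min-radius of a weighted DAG, and a $(3+\eps)$-approximation of all min-eccentricities of any weighted directed graph.
\end{itemize}
\end{abstract}

\section{Introduction}

In a directed graph it is often enough that one of two nodes can reach the other quickly. This is measured by the \emph{min-distance} $\dm(u,v)=\min\{d(u,v),d(v,u)\}$. The \emph{min-eccentricity} of a node $v$ is $\ecc(v)=\max_w \dm(v,w)$. The Min-Radius and Min-Diameter problems ask for the smallest and the largest min-eccentricity. They were introduced by Abboud, Vassilevska Williams and Wang~\cite{AVW16}, and they are the versions of Radius and Diameter for which that paper left the widest gaps. The difficulty is that $\dm$ violates the triangle inequality, so even a constant factor is not easy to get.

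On a graph with $n$ nodes and $m$ edges, a Dijkstra search from every node solves these problems in $\tO(mn)$ time, which is quadratic on sparse graphs. Call a running time \emph{subquadratic} if it is $O(m^{2-\gamma})$ for some $\gamma>0$. This paper answers the following question.

\begin{center}
{\em How well can Min-Radius and Min-Diameter be approximated in subquadratic time?}
\end{center}

\paragraph{Barriers.} The known lower bounds rest on two conjectures, which we take to apply to randomized algorithms as well. In both, the input consists of two lists $A,B$ of $N$ vectors in $\{0,1\}^{c\log N}$.

\paragraph{The Orthogonal Vectors (OV) Conjecture:} For every $\gamma>0$ there is a $c$ for which $O(N^{2-\gamma})$ time does not suffice to decide whether some $a\in A$ is orthogonal to some $b\in B$.

\paragraph{The Hitting Set (HS) Conjecture:} The same holds for deciding whether some $a\in A$ is orthogonal to no $b\in B$.

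\medskip

Fix $\delta>0$. A subquadratic $(2-\delta)$-approximation for Min-Radius refutes the HS Conjecture, even on unweighted DAGs~\cite{AVW16}. Such an algorithm for Min-Diameter refutes the OV Conjecture. This was shown in~\cite{AVW16} for weighted graphs, and by Berger, Kaufmann and Vassilevska Williams~\cite{BKV23} for unweighted graphs.\footnote{The recently announced refutations of the Strong Exponential Time Hypothesis are not known to refute the OV Conjecture; see the discussion in~\cite{Chu26}. Our algorithms do not depend on any conjecture.}

\paragraph{Approaching the barriers.}
The constant factor algorithms of~\cite{AVW16} work only on DAGs, where they give a $3$-approximation for Min-Radius in $\tO(m\sqrt n)$ time. Dalirrooyfard and Kaufmann~\cite{DK21} improved this factor to $2$. For general graphs, Dalirrooyfard, Vassilevska Williams, Vyas, Wein, Xu and Yu~\cite{D+19} gave $\tO(m\sqrt n)$ time algorithms with factor $3$ for Min-Radius and Min-Diameter, and factor $5+\eps$ for all min-eccentricities ($3+\eps$ in unweighted graphs). Chechik and Zhang~\cite{CZ22} obtained constant factors for all three problems in near-linear time, with factor $4$ for the first two. Recently, Kirkpatrick~\cite{Kir26} obtained a near-linear time $3$-approximation for Min-Diameter, and asked for the same for Min-Radius and for better approximations of the min-eccentricities. To our knowledge, no subquadratic algorithm with a factor below $3$ was known for any of the three problems in general graphs.

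\medskip

Throughout, edge weights are integers in $\{1,\dots,M\}$, we have $0<\eps\le1$, and $\tO$ hides factors polylogarithmic in $nM$. An $\alpha$-approximation of $x$ is a value in $[x,\alpha x]$. Our algorithms for Min-Radius also return a node whose min-eccentricity is at most the reported value. Table~\ref{tab:res} compares the old and new bounds.

\subsection{Subquadratic algorithms}

Our main result matches the lower bounds for all three problems at once.

\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that computes a $(2+\eps)$-approximation of the min-radius and the min-diameter of a weighted directed graph in $\tO(m\sqrt{n/\eps})$ expected time, and of all its min-eccentricities in $\tO(m\sqrt n/\eps^{3/2})$ expected time.
\end{theorem}

The algorithm uses only random sampling and Dijkstra searches. It is natural to ask whether the $\eps$ is needed. For the radius and the diameter it is not, as long as the weights are at most $n^{1-\Omega(1)}$.

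\begin{theorem}\label{thm:exact}
There is a Monte Carlo algorithm that, with high probability, computes a $2$-approximation of the min-radius and the min-diameter of a directed graph in $\tO(mn^{2/3}M^{1/3})$ time.
\end{theorem}

Under the conjectures, then, the best subquadratic factor for unweighted Min-Radius and Min-Diameter is exactly $2$. For the eccentricities of a weighted graph, on the other hand, the $\eps$ has to stay.

\begin{theorem}\label{thm:lb}
A subquadratic algorithm that $2$-approximates all min-eccentricities in directed graphs with weights in $\{1,\dots,n\}$ refutes the OV Conjecture. The same holds for the factor $2+1/n$.
\end{theorem}

\subsection{Near-linear time algorithms}

A recursive form of our approach runs in near-linear time. On DAGs it loses nothing in the factor, and so it removes the $\sqrt n$ from the running times of~\cite{AVW16,DK21}.

\begin{theorem}\label{thm:dag}
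There is a Las Vegas algorithm that computes a $2$-approximation of the min-radius of a weighted DAG in $\tO(m)$ expected time, and a $(2+\eps)$-approximation of all its min-eccentricities in $\tO(m/\eps)$ expected time.
\end{theorem}

On general graphs it answers the questions of~\cite{Kir26}, up to an $\eps$ in the case of Min-Radius.

\begin{theorem}\label{thm:three}
There is a Las Vegas algorithm that computes a $(3+\eps)$-approximation of the min-radius of a weighted directed graph in $\tO(m/\eps)$ expected time, and of all its min-eccentricities in $\tO(m/\eps^2)$ expected time.
\end{theorem}

Two questions remain open. We do not know whether the factor $2+\eps$ is possible in near-linear time on general graphs. We also do not know whether Min-Radius and Min-Diameter have subquadratic $2$-approximations when the weights are large.

\paragraph{Related work.}
Several of our ingredients have appeared before. Orienting each pair of nodes in its shorter direction, and splitting a set around a random pivot in the resulting tournament, is due to~\cite{D+19}. Two nodes at large min-distance must lie on the same side of any node that is close to both; this observation underlies~\cite{D+19,CZ22} and the type classification of~\cite{Kir26}. Shrinking a search space with a few samples per node, by an antisymmetry argument, comes from the girth algorithms of Chechik, Liu, Rotem and Sidford~\cite{CLRS20} and of Dalirrooyfard and Vassilevska Williams~\cite{DV20}. Bounding the cost of many truncated searches by the number that visit each node is familiar from Thorup and Zwick~\cite{TZ05}. Lemma~\ref{lem:nested} is a case of offline incremental shortest paths~\cite{GK25,MMNNS25}, and we prove it only for completeness. The main new step is a rule for truncating a search from \emph{every} node, such that each path that is lost joins a pair already known to have small min-distance.

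\begin{table}[t]\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Previous & This paper & Unlikely in subquadratic time\\
\hline
Min-Diameter & $3$ in $\tO(m)$ \cite{Kir26} & $2+\eps$ in $\tO(m\sqrt n)$ & $2-\delta$ (OV) \cite{AVW16,BKV23}\\
 & & $2$ in $\tO(mn^{2/3})$ $^*$ & \\
\hline
Min-Radius & $3$ in $\tO(m\sqrt n)$ \cite{D+19} & $2+\eps$ in $\tO(m\sqrt n)$ & $2-\delta$ (HS) \cite{AVW16}\\
 & & $2$ in $\tO(mn^{2/3})$ $^*$ & \\
 & $4$ in $\tO(m)$ \cite{CZ22} & $3+\eps$ in $\tO(m)$ & \\
\hline
Min-eccentricities & $5+\eps$ in $\tO(m\sqrt n)$ \cite{D+19} & $2+\eps$ in $\tO(m\sqrt n)$ & $2$ (OV) [Thm~\ref{thm:lb}]\\
 & $3+\eps$ in $\tO(m\sqrt n)$ $^*$ \cite{D+19} & & \\
 & $O(1)$ in $\tO(m)$ \cite{CZ22} & $3+\eps$ in $\tO(m)$ & \\
\hline
Min-Radius on DAGs & $2$ in $\tO(m\sqrt n)$ \cite{DK21} & $2$ in $\tO(m)$ & $2-\delta$ (HS) \cite{AVW16}\\
\hline
\end{tabular}
\caption{Approximation factors for constant $\eps,\delta>0$. A star marks a bound for unweighted graphs.}
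\label{tab:res}
\end{table}

\section{Subquadratic Approximation Algorithms}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The refinement to the factor $2$ is in Appendix~\ref{app:algs}. We assume that $n\ge2$ and that the graph $G=(V,E)$ is weakly connected, since the problems are trivial otherwise. Thus $m\ge n-1$, and every finite min-eccentricity is an integer in $[1,nM]$.

\paragraph{Rounds.}
Fix an integer threshold $R\ge1$, and call $u$ and $v$ \emph{close} if $\dm(u,v)\le R$. For each node we want either to find a node that is not close to it, or to certify that all nodes are within min-distance $\alpha R$ of it. It is enough to do this against a constant fraction of the nodes at a time.

An \emph{$\alpha$-round} takes $R$ and a nonempty set $W\subseteq V$ of \emph{targets}. It \emph{rejects} some nodes of $V$ and \emph{defers} some targets, so that:
\begin{itemize}
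\item[(a)] every rejected node $v$ has $\ecc(v)>R$;
\item[(b)] if $v\in V$ is not rejected and $w\in W$ is not deferred, then $\dm(v,w)\le\alpha R$;
\item[(c)] the expected number of deferred targets is at most $0.9|W|$.
\end{itemize}

\begin{lemma}\label{lem:rounds}
Suppose that an $\alpha$-round can be performed in expected time $T\ge n$. Then the min-radius and the min-diameter can be $\alpha$-approximated in $\tO(T)$ expected time, and all min-eccentricities can be $\alpha(1+\eps)$-approximated in $\tO(T/\eps)$ expected time.
\end{lemma}

\begin{proof}
Start with $W=V$ and repeat the round on the deferred targets until none are left. By (c), the expected number of rounds is $O(\log n)$. By (a) and (b), the set $X_R$ of nodes that were never rejected satisfies
\[
\{v:\ecc(v)\le R\}\subseteq X_R\subseteq\{v:\ecc(v)\le\alpha R\}.
\]
Put $X_0=\emptyset$. If $X_{nM}=\emptyset$, the min-radius is infinite. Otherwise, binary search finds an $R$ with $X_{R-1}=\emptyset$ and $X_R\ne\emptyset$; this does not require monotonicity. The min-radius then lies in $[R,\alpha R]$, and we report $\alpha R$ and any node of $X_R$. For the min-diameter we use the condition $X_R=V$ in place of $X_R\ne\emptyset$.

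For the eccentricities, compute $X_R$ for $R=\lfloor(1+\eps)^j\rfloor$, $j=0,1,\dots$, until $R\ge nM$. For each $v$ report $\alpha R$ for the least such $R$ with $v\in X_R$, or $\infty$ if there is none. This is correct because, when $\ecc(v)$ is finite, one of the thresholds lies in $[\ecc(v),(1+\eps)\ecc(v)]$.
\end{proof}

\paragraph{The idea.}
Suppose that we have run Dijkstra to and from about $\sqrt n$ random nodes, the \emph{hubs}, and that every node is close to every hub. If $v$ reaches a hub within $R$ and that hub reaches $w$ within about $R$, then the pair $v,w$ needs no more attention. The other pairs look the same from all hubs, and for them we have to find actual paths. In a DAG these paths stay in short intervals of the topological order. In a general graph they may go anywhere.

We therefore search from every node $v$, but we stop at a node $x$ if $v$ reaches within $R$ some hub that is about as near to $x$ as $v$ is. That hub takes care of everything we could have found beyond $x$. Now consider the nodes at roughly the same distance to $x$. In a tournament on these nodes, all but about $\sqrt n$ have an edge to a hub among them. So few searches get past $x$.

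\paragraph{A tournament.}
For $u\ne v$, write $u\prec v$ if $d(u,v)<d(v,u)$, or if the two distances are equal and $u$ has the smaller index. Exactly one of $u\prec v$ and $v\prec u$ holds, but the relation need not be transitive. Write $u\preceq v$ if $u\prec v$ or $u=v$. Note that $u\preceq v$ implies $d(u,v)=\dm(u,v)$.

Let $1\le q\le n$, and let $s_1,\dots,s_q$ be independent uniformly random nodes of $V$. For a set $A\subseteq V$ we build a list $L(A)$, initially empty. At any moment, the \emph{survivors} of $A$ are the nodes $v\in A$ for which there is no $s\in L(A)$ with $v\preceq s$. For $j=1,\dots,q$, we append $s_j$ to $L(A)$ if $s_j$ is a survivor and the list has fewer than $\lceil\log_2n\rceil$ entries.

\begin{lemma}\label{lem:survive}
For every fixed $A\subseteq V$, the expected number of survivors at the end is at most $3n/q$.
\end{lemma}

\begin{proof}
A set of $u$ survivors contains exactly $u(u+1)/2$ ordered pairs $v\preceq s$. First ignore the limit on the length of the list. Let $u_j$ be the number of survivors after $j$ steps, and let $\mu_j=\E[u_j]$. Step $j+1$ removes $u_j(u_j+1)/(2n)$ survivors in conditional expectation, so $\mu_{j+1}\le\mu_j-\mu_j^2/(2n)$ by Jensen's inequality. As long as $\mu_{j+1}>0$, this gives $1/\mu_{j+1}\ge1/\mu_j+1/(2n)$. Hence $\mu_q\le2n/q$.

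Now impose the limit. Executions in which the list never fills up are unchanged, and contribute at most $2n/q$. Conditioned on a node being appended, it is a uniformly random survivor, so the expected number of survivors at least halves. Therefore the expectation of $2^{|L(A)|}$ times the number of survivors never increases, and it is at most $n$. So executions that end with a full list contribute at most $1\le n/q$.
\end{proof}

\paragraph{Truncated searches.}
The next lemma is the core of the algorithm. It finds every distance up to $\rho$ from a node of $C_0$, except those for which a hub offers a substitute.

\begin{lemma}\label{lem:search}
Let $C_0\subseteq V$ be chosen independently of $s_1,\dots,s_q$, and call the $s_j$ that lie in $C_0$ hubs. Let $\rho\ge0$ and $\Delta\ge1$ be integers with $\rho\le O(nM)$. In expected time
\[
\tO\big(mq+(1+\rho/\Delta)\,mn/q\big)
\]
we can compute values $\td(v,w)\ge d(v,w)$ for $v\in C_0$ and $w\in V$, where the finite values are at most $\rho$ and are listed explicitly, with the following property. If $d(v,w)\le\rho$, then either $\td(v,w)=d(v,w)$, or there is a hub $s$ with
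\[
d(v,s)=\dm(v,s)\qquad\text{and}\qquad d(s,w)\le d(v,w)+\Delta-1 .
\]
\end{lemma}

\begin{proof}
Run Dijkstra to and from every hub. After this we can test $v\preceq s$ in constant time for any node $v$ and hub $s$.

The \emph{band} of a number $t\in[0,\rho]$ is $\lfloor t/\Delta\rfloor$. Let $b$ be the least power of two exceeding $\lfloor\rho/\Delta\rfloor$, and consider the $2b-1=O(1+\rho/\Delta)$ dyadic subintervals of $\{0,\dots,b-1\}$. Every band lies in $\tO(1)$ of them, and every prefix $\{0,\dots,\ell\}$ is a disjoint union of $\tO(1)$ of them. For a node $x$ and a dyadic interval $I$, let
\[
A(x,I)=\{v\in C_0:\ d(v,x)\le\rho\text{ and the band of }d(v,x)\text{ lies in }I\}.
\]
We never compute these sets. However, we know which samples belong to them, since only hubs can. So we can build all the nonempty lists $L(A(x,I))$ in $\tO(nq)$ total time.

From each $v\in C_0$ we run the following variant of Dijkstra's algorithm, discarding keys larger than $\rho$. When a node $x$ is extracted with key $t$, we split $\{0,\dots,\lfloor t/\Delta\rfloor\}$ into dyadic intervals $I$ and scan their lists $L(A(x,I))$. If we see a hub $s$ with $v\preceq s$, then $x$ is \emph{blocked}, and this search does nothing more with $x$. Otherwise $x$ is \emph{expanded}: we set $\td(v,x)=t$ and relax the edges out of $x$. All values that are not set are $\infty$. Keys are lengths of paths from $v$, so $\td\ge d$.

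To prove the property, let $d(v,w)\le\rho$ and fix a shortest path from $v$ to $w$. By induction along the path, if all nodes before $x$ on the path are expanded, then $x$ is extracted with key $d(v,x)$. If the whole path is expanded, then $\td(v,w)=d(v,w)$. Otherwise, the first node $x$ that is not expanded is blocked with key $d(v,x)$ by some hub $s$. Then $v\preceq s$, and the band of $d(s,x)$ is at most that of $d(v,x)$. Hence
\[
d(s,w)\le d(s,x)+d(x,w)\le d(v,x)+\Delta-1+d(x,w)=d(v,w)+\Delta-1 .
\]

It remains to bound the running time. Suppose that the search from $v$ expands $x$ with key $t$. Since $d(v,x)\le t$, we have $v\in A(x,I)$ for one of the scanned intervals $I$. Since $x$ was not blocked, $v$ is a survivor of this set. The sets $A(x,I)$ do not depend on the samples, so by Lemma~\ref{lem:survive} the expected number of searches that expand $x$ is at most $(2b-1)\cdot3n/q$. We keep the keys of a search in a balanced search tree, so that it costs $\tO(1)$ to start and $\tO(1)$ per relaxed edge. Summing over the edges gives the claimed bound.
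\end{proof}

We are ready for the algorithm. Besides $R$ and $W$ it has parameters $q,\rho,\Delta$, and we write $R'=\rho+\Delta-1$. We will always have $\rho\le R\le R'$.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
{\bf Algorithm 1:} HubRound$(G,R,W)$
\begin{enumerate}
\item Sample $q$ targets independently and uniformly from $W$, and run Dijkstra to and from each. Let $C_0$ be the set of nodes that are close to all of them.
\item Sample $s_1,\dots,s_q$ independently and uniformly from $V$. The hubs are the samples in $C_0$. Run Dijkstra to and from each hub. Let $C\subseteq C_0$ and $W'\subseteq W$ consist of those nodes that are close to all hubs. Reject $V\setminus C$ and defer $W\setminus W'$.
\item Call $u\in C\cup W'$ \emph{two-sided} if $d(u,s)\le R'$ and $d(s,u)\le R'$ for some hub $s$. The \emph{type} of any other $u\in C\cup W'$ is the set of hubs $s$ with $d(u,s)\le R$. Partition the nodes that have a type into \emph{classes} of equal type.
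\item Apply Lemma~\ref{lem:search} to $G$ and to its reverse. This gives values $\td(v,u)$ and $\td(u,v)$ for all $v\in C_0$ and $u\in V$. If an ordered pair gets two values, keep the smaller.
\item Reject every $v\in C$ that lies in a class containing some $w\in W'$ with $\td(v,w)=\td(w,v)=\infty$.
\end{enumerate}
\end{minipage}}
\end{center}

The purpose of Step 1 is that a hub need not have small eccentricity. The next claim shows that it is nevertheless close to almost all targets.

\begin{claim}\label{cl:defer}
The expected number of targets deferred in Step 2 is at most $|W|/e$.
\end{claim}

\begin{proof}
Suppose that a node $v$ is not close to a fraction $\phi$ of the targets. Then $v\in C_0$ with probability $(1-\phi)^q$. So, conditioned on $s_j=v$, the expected number of targets deferred because of $s_j$ is
\begin{equation}\label{eq:filter}
|W|\cdot\phi(1-\phi)^q\le|W|\cdot\phi e^{-\phi q}\le|W|/(eq).
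\end{equation}
Now sum over $j$.
\end{proof}

Inside a class, the truncation loses nothing.

\begin{claim}\label{cl:class}
Let $u,u'$ be in the same class, with at least one of them in $C$. If $d(u,u')\le\rho$, then $\td(u,u')=d(u,u')$.
\end{claim}

\begin{proof}
Suppose that $\td(u,u')\ne d(u,u')$. If $u\in C$, Lemma~\ref{lem:search} gives a hub $s$ with $d(u,s)=\dm(u,s)\le R$ and $d(s,u')\le R'$. The types are equal, so $d(u',s)\le R$. Thus $u'$ is two-sided, a contradiction.

If $u'\in C$, the lemma for the reverse graph gives a hub $s$ with $d(s,u')=\dm(s,u')\le R$ and $d(u,s)\le R'$. Since $u'$ is not two-sided, $s$ is not in the common type. As $u$ is close to $s$, we get $d(s,u)\le R$. Thus $u$ is two-sided, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:hubround}
A $(2+\eps)$-round can be performed in $\tO(m\sqrt{n/\eps})$ expected time.
\end{lemma}

\begin{proof}
If $\eps<1/n$ we have time to compute all distances. Otherwise, run Algorithm 1 with $q=\lceil\sqrt{n/\eps}\,\rceil$, $\rho=R$ and $\Delta=\lfloor\eps R\rfloor+1$. Then $R\le R'\le(1+\eps)R$ and $\rho/\Delta\le1/\eps$.

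A node rejected in Step 2 is not close to one of the sampled nodes. A node $v$ rejected in Step 5 is not close to $w$, by Claim~\ref{cl:class}. This proves (a), and Claim~\ref{cl:defer} proves (c). For (b), let $v\in C$ be a node that is not rejected and let $w\in W'$. Both are close to every hub, and there are three cases.
\begin{enumerate}
\item One of them is two-sided because of a hub $s$. The other has a path of length at most $R$ to or from $s$, so $\dm(v,w)\le R+R'\le(2+\eps)R$.
\item They have different types. Then for some hub $s$, one of them reaches $s$ within $R$ and the other does not. The latter is reached from $s$ within $R$, so $\dm(v,w)\le2R$.
\item They are in the same class. Since $v$ was not rejected, $\td(v,w)$ or $\td(w,v)$ is finite, so $\dm(v,w)\le R$.
\end{enumerate}

We turn to the running time. Steps 1--3 take $\tO(mq)$ time, including a radix sort of the types. Step 4 takes $\tO(mq+mn/(\eps q))$ expected time. In Step 5 we do not enumerate the pairs in a class. Instead, we go over the list of finite values once, and count for each $v\in C$ the distinct $w\in W'$ in its class for which $\td(v,w)$ or $\td(w,v)$ is finite. We reject $v$ if this count is less than the number of nodes of $W'$ in the class. The total is $\tO(m\sqrt{n/\eps})$.
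\end{proof}

Theorem~\ref{thm:main} follows by applying Lemmas~\ref{lem:rounds} and~\ref{lem:hubround} with $\eps/4$ in place of $\eps$.

\section{Near-Linear Time Algorithms}\label{sec:linear}

In near-linear time we cannot afford $\sqrt n$ hubs. Instead we split the nodes recursively, as in Quicksort, and compare each node only with the pivot of its own group. A target that is not close to the pivot belongs to neither side, and we simply defer it. We first describe this procedure in terms of abstract distance queries, and then show how to answer them.

\paragraph{Groups and queries.}
Fix $R$, an error $\delta\ge0$, and $\alpha$ with $\alpha R\ge2R+5\delta$. We are given a set $C\subseteq V$ of \emph{candidates} and a set $W\subseteq V$ of targets. We call both \emph{items}, and a node of $C\cap W$ counts as two items. We maintain an ordered list of disjoint \emph{groups} of items, which will satisfy
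\begin{equation}\label{eq:order}
d(u,u')\le2R+4\delta\quad\text{whenever the group of $u$ comes before the group of $u'$.}
\end{equation}

A \emph{query} names at most one item $y$ in each group. It asks about every item $u$ in the group of $y$ such that $u$ or $y$ is a candidate. For each such $u$, the answer must be one of the following:
\begin{itemize}
\item A declaration that $u$ is \emph{settled}. This is allowed only if $\dm(u,u')\le\alpha R$ for all $u'$ in the group.
\item Estimates $\hat d(u,y)$ and $\hat d(y,u)$. Each must satisfy $\hat d\ge d$, and also $\hat d\le d+\delta$ if $d\le R+2\delta$.
\end{itemize}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
{\bf Algorithm 2:} SortRound$(R,C,W)$

\smallskip
Start with one group containing all items. Let $h=\lceil\log_{3/2}(4n^2)\rceil$. Repeat the following \emph{level} $h$ times, in all groups in parallel. Before and after each level, discard the groups that have no candidate or no target.
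\begin{enumerate}
\item Sample $2h$ targets of the group independently and uniformly, and make a query for each. After all these queries, remove the candidates that were declared settled. Then reject and remove every candidate for which, in some query, both estimates exceeded $R+\delta$.
\item Pick a \emph{pivot} $p$ uniformly among the candidates that the group had before Step 1. If $p$ has been removed, skip Step 3 for this group.
\item Make a query for $p$, and treat each item $u$ by the first rule that applies.
\begin{enumerate}
\item[(i)] If $u$ is declared settled, remove it.
\item[(ii)] If both estimates exceed $R+2\delta$, remove $u$. Reject it if it is a candidate, and defer it if it is a target.
\item[(iii)] If both estimates are at most $R+3\delta$, remove $u$.
\item[(iv)] Send $u$ \emph{left} if $\hat d(u,p)\le R+2\delta$, and \emph{right} otherwise.
\end{enumerate}
Replace the group by its left part followed by its right part.
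\end{enumerate}
At the end, defer all targets that are still in a group.
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:sort}
Algorithm 2 makes $O(\log^2n)$ queries and uses $\tO(|C|+|W|)$ additional time. It maintains~\eqref{eq:order}, and no node appears in two groups. It rejects only candidates $v$ with $\ecc(v)>R$, and it defers at most $|W|/2$ targets in expectation. If $v\in C$ is not rejected and $w\in W$ is not deferred, then $\dm(v,w)\le\alpha R$. In particular, for $C=V$ it is an $\alpha$-round.
\end{lemma}

\begin{proof}
The bounds on queries and time are immediate. An item $u$ that goes left has $\hat d(u,p)\le R+2\delta$ and $\hat d(p,u)>R+3\delta$. Hence $d(u,p)\le R+2\delta<d(p,u)$, and in particular $u\prec p$. Symmetrically, an item that goes right has $d(p,u)\le R+2\delta$ and $p\prec u$. This proves~\eqref{eq:order}, and shows that two items of the same node never go to different sides.

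A close pair that receives estimates has one that is at most $R+\delta$. So every rejected candidate has min-eccentricity more than $R$.

Next, let $v$ be a candidate that is not rejected and $w$ a target that is not deferred. Consider the step at which they stop sharing a group. If one of them is declared settled, then $\dm(v,w)\le\alpha R$. Otherwise this is Step 3, and both are within min-distance $R+2\delta$ of $p$. Either one of them falls under rule (iii), or they go to opposite sides. In both cases there is a path between them through $p$ of length at most $2R+5\delta\le\alpha R$.

It remains to count deferred targets. Consider a group that begins a level with target set $Q$. Suppose that a candidate $v$ is at min-distance more than $R+\delta$ from a fraction $\phi$ of $Q$. Then $v$ remains after Step 1 with probability at most $(1-\phi)^{2h}$. If it remains and is the pivot, rule (ii) defers at most $\phi|Q|$ targets. The pivot is independent of Step 1, so as in~\eqref{eq:filter} the expected number of deferred targets is at most $|Q|/(2eh)$. Over all groups and levels this sums to less than $|W|/4$.

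To bound the final deferrals, let $\Phi$ be the sum over all groups of the squared number of candidates. Suppose that a group has $N$ candidates before Step 1 and $K\ge1$ after it. For each $p$ among these $K$, let $\ell_p$ and $r_p$ count those $u$ among them with $u\prec p$ and with $p\prec u$. Every triple in a tournament contains a directed path with two edges, so $\sum_p\ell_pr_p\ge\binom K3$. Since $\ell_p+r_p=K-1$,
\[
\frac1K\sum_p(\ell_p^2+r_p^2)\le(K-1)^2-\frac{(K-1)(K-2)}3\le\frac23K^2 .
\]
Step 3 is performed with probability $K/N$. So the expected contribution of the group to $\Phi$ after the level is at most $K^2(1-K/(3N))$, which is at most $\frac23N^2$ because it is increasing in $K\le N$. After $h$ levels, $\E[\Phi]\le(2/3)^hn^2\le1/4$. Thus a group remains with probability at most $1/4$, and the final step defers at most $|W|/4$ targets in expectation.
\end{proof}

\paragraph{DAGs.} Here the queries are easy, because the groups do not interact.

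\begin{proof}[Proof of Theorem~\ref{thm:dag}]
Take $\delta=0$ and $\alpha=2$, and fix a topological order. By Lemma~\ref{lem:sort}, every node of a group precedes every node of the later groups. So the groups span disjoint intervals of the order. A path between two nodes of an interval stays inside it. Hence we can answer a query with exact distances, by searching to and from each named item in the subgraph induced by its interval. These subgraphs are disjoint, so a query takes $\tO(m)$ time. This gives a $2$-round in $\tO(m)$ time, and we apply Lemma~\ref{lem:rounds}.
\end{proof}

\paragraph{General graphs.}
Now the searches of different groups may overlap. However, by~\eqref{eq:order}, an item that is reached within about $R$ from a later group is reached within about $3R$ from all of its own group, and can be declared settled. So it suffices to know approximate distances from each suffix of the sequence of named items. The following lemma, proved in Appendix~\ref{app:algs}, provides them.

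\begin{lemma}\label{lem:nested}
Let $y_1,\dots,y_g$ be distinct nodes, let $T$ be an integer, and let $0<\delta\le T$. Define
\[
D_i(x)=\min\Big\{T,\ \min_{j\ge i}d(y_j,x)\Big\}.
\]
After $\tO(mT/\delta)$ preprocessing time, given $i\le g$ and $x$ we can return in $\tO(1)$ time a value $F_i(x)$ with $D_i(x)\le F_i(x)\le D_i(x)+\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take $\delta=\eps R/8$ and $\alpha=3+\eps$. Let a query name $y_1,\dots,y_g$, in the order of their groups. Apply Lemma~\ref{lem:nested} with $T=2R>R+4\delta$, and put $F_{g+1}=D_{g+1}=T$. For an item $u$ in the group of $y_i$ we answer as follows.
\begin{enumerate}
\item If $F_{i+1}(u)\le R+4\delta$, then $d(y_j,u)\le R+4\delta$ for some $j>i$. By~\eqref{eq:order}, every $u'$ in the group of $u$ has $d(u',u)\le d(u',y_j)+d(y_j,u)\le3R+8\delta=\alpha R$. We declare $u$ settled.
\item Otherwise $D_{i+1}(u)>R+3\delta$. If $F_i(u)\le R+3\delta$, then $D_i(u)<D_{i+1}(u)$, so $D_i(u)=d(y_i,u)$. We set $\hat d(y_i,u)=F_i(u)$.
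\item In the remaining case $d(y_i,u)\ge D_i(u)>R+2\delta$, and we set $\hat d(y_i,u)=\infty$.
\end{enumerate}
To get $\hat d(u,y_i)$, we do the same after reversing both the edges and the order of the groups, which preserves~\eqref{eq:order}. An item is declared settled if either computation declares it so. A query takes $\tO(m/\eps)$ time, and hence so does a $(3+\eps)$-round. The theorem follows from Lemma~\ref{lem:rounds} after rescaling $\eps$.
\end{proof}

\section{Conditional Lower Bound}\label{sec:lb}

In this section we show that Theorem~\ref{thm:main} is unlikely to hold with $\eps=0$. As in~\cite{AVW16}, we start from the three-layered graph of an OV instance. In a reduction of this kind the nodes of $A$ must be near each other. This lets a node $a_i$ reach an orthogonal $b$ through another node $a_j$, at only twice the cost of a direct path. To get past the factor $2$, we give each $a_i$ its own threshold, and arrange that its cheap detours lead only to nodes with larger thresholds.

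\begin{reminder}{Theorem~\ref{thm:lb}}
A subquadratic algorithm that $2$-approximates all min-eccentricities in directed graphs with weights in $\{1,\dots,n\}$ refutes the OV Conjecture. The same holds for the factor $2+1/n$.
\end{reminder}

\begin{proof}
Let $A=\{a_1,\dots,a_N\}$ and $B$ be an OV instance with coordinate set $U$, and let $R_i=N+i$. The nodes are $A\cup B\cup U$ together with a \emph{chain} $c_1,\dots,c_N$. The edges are:
\begin{itemize}
\item $a_i\to u$ of weight $R_i-1$ if $a_i[u]=1$, and $u\to b$ of weight $1$ if $b[u]=1$;
\item $u\to a_i$ of weight $N+1$, for all $u\in U$ and all $i$;
\item $c_i\to c_{i+1}$ of weight $1$ and $a_i\to c_{i+1}$ of weight $2i$, for all $i<N$;
\item $c_i\to a_i$ of weight $N+1-i$, for all $i$.
\end{itemize}
There are $n=3N+|U|$ nodes and $O(N|U|)$ edges, and all weights are in $\{1,\dots,n\}$. For $i<j$, the path from $a_i$ to $a_j$ along the chain has length $2i+(j-i-1)+(N+1-j)=R_i$.

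First suppose that $a_i$ is orthogonal to no vector of $B$. We check that $\ecc(a_i)\le R_i$. Every $b\in B$ is reached through a common coordinate at cost $R_i$. Every $u\in U$ reaches $a_i$ at cost $N+1\le R_i$. Every other $a_j$ is at min-distance at most $\min\{R_i,R_j\}$. Finally, $d(a_i,c_j)\le i+j-1\le R_i$ for $j>i$, and $d(c_j,a_i)\le N+1-j\le R_i$ for $j\le i$.

Now suppose that $a_i$ is orthogonal to $b\in B$. We show that $\ecc(a_i)\ge2R_i+1$. The node $b$ has no outgoing edges, so it suffices to consider paths from $a_i$ to $b$. Such a path makes one or more hops between nodes of $A$, and ends with a segment $a_j\to u\to b$ of length $R_j$. A hop out of $a_k$ either uses the chain, costs $R_k$ and increases the index, or uses a node of $U$ and costs $R_k+N$. If all hops use the chain, then $j>i$ and the length is at least $R_i+R_j\ge2R_i+1$. Otherwise the length is at least $R_i+N+R_j\ge R_i+2N+1\ge2R_i+1$.

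Since $R_i<n$, we have $(2+1/n)R_i<2R_i+1$. So an orthogonal pair exists if and only if the estimate for some $a_i$ is at least $2R_i+1$. An $O(m^{2-\gamma})$ time algorithm would therefore solve OV in $O((N|U|)^{2-\gamma}+N|U|)$ time, contradicting the conjecture.
\end{proof}

\appendix

\section{Missing Algorithms}\label{app:algs}

\subsection*{Factor 2 for Small Weights}

For a small threshold, integrality removes the $\eps$ from Lemma~\ref{lem:hubround}. For a large threshold, we use truncated searches only for paths of length at most $R/2$, where there is slack to spare, and we hit the longer paths with a random sample. Evaluating a distance through this sample is slow, so we use Algorithm 2 to keep the number of evaluations near-linear.

\begin{reminder}{Theorem~\ref{thm:exact}}
There is a Monte Carlo algorithm that, with high probability, computes a $2$-approximation of the min-radius and the min-diameter of a directed graph in $\tO(mn^{2/3}M^{1/3})$ time.
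\end{reminder}

\begin{proof}
By Lemma~\ref{lem:rounds}, it suffices to implement a $2$-round for each threshold $R\le nM$. Let $R_0=n^{1/3}M^{2/3}$.

If $R\le R_0$, apply Lemma~\ref{lem:hubround} with $\eps=1/(2R)$. Distances are integers, so this is a $2$-round. Its expected time is $\tO(m\sqrt{nR_0})=\tO(mn^{2/3}M^{1/3})$.

Suppose that $R>R_0$. A path of length more than $R/2$ has more than $R/(2M)$ nodes. Sample a set $Z$ of $O((nM/R)\log n)$ random nodes, and run Dijkstra to and from each. By a union bound, with high probability $Z$ meets a shortest path from $u$ to $u'$ for every pair with $R/2<d(u,u')<\infty$. We assume from now on that it does.

Run Steps 1--4 of Algorithm 1 with $q=\lceil\sqrt n\,\rceil$, $\rho=\lfloor R/2\rfloor$ and $\Delta=R-\rho+1$. Then $R'=R$ and $\rho/\Delta<1$, so these steps take $\tO(m\sqrt n)$ expected time. In place of Step 5, run Algorithm 2 separately on each class $K$, with candidates $K\cap C$, targets $K\cap W'$, $\delta=0$ and $\alpha=2$. We answer its queries with the estimates
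\[
\hat d(u,u')=\min\Big\{\td(u,u'),\ \min_{z\in Z}\big(d(u,z)+d(z,u')\big)\Big\}.
\]
These are never below the true distance. Every queried pair lies in one class and includes a candidate. So the estimate is exact, by Claim~\ref{cl:class} if $d(u,u')\le\rho$, and by the choice of $Z$ otherwise.

Property (a) holds for Step 2 as before, and for Algorithm 2 by Lemma~\ref{lem:sort}. For (b), cases 1 and 2 in the proof of Lemma~\ref{lem:hubround} give the bound $2R$, since $R'=R$. Pairs in the same class are covered by Lemma~\ref{lem:sort}. For (c), Claim~\ref{cl:defer} and Lemma~\ref{lem:sort} bound the expected number of deferred targets by $(1/e+1/2)|W|<0.9|W|$.

The classes are disjoint, so $\tO(n)$ estimates are requested in total, and each costs $\tO(|Z|)$. The expected time of the round is therefore $\tO(m\sqrt n+m\cdot nM/R_0)=\tO(mn^{2/3}M^{1/3})$. Finally, we restart the whole algorithm, at most $O(\log n)$ times, whenever it exceeds a constant multiple of its expected time bound. This gives the stated running time with high probability of success.
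\end{proof}

\subsection*{Distances from Nested Sets of Sources}

\begin{proof}[Proof of Lemma~\ref{lem:nested}]
For each $x$, the value $D_i(x)$ is nondecreasing in $i$ and lies in $[0,T]$. We recursively halve the range of indices, and stop working on a node once its value is nearly determined. Let $\eta=\delta/(\lfloor\log_2g\rfloor+1)$.

A call at depth $k$ handles an interval $I\subseteq\{1,\dots,g\}$. In this call every node $x$ has a \emph{range} $[a(x),b(x)]\subseteq[0,T]$ such that
\begin{equation}\label{eq:range}
a(x)-k\eta\le D_i(x)\le b(x)\qquad\text{for all }i\in I .
\end{equation}
The root has $k=0$, $I=\{1,\dots,g\}$, and all ranges equal to $[0,T]$. A node is \emph{frozen} in a call if $b(x)-a(x)\le\eta$, and \emph{active} otherwise. A frozen node keeps its range in all descendant calls. By~\eqref{eq:range}, it satisfies
\begin{equation}\label{eq:frozen}
D_i(x)\le b(x)\le D_i(x)+(k+1)\eta\qquad\text{for all }i\in I .
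\end{equation}

Let $c$ be the middle index of $I$. Run one Dijkstra search on the subgraph induced by the active nodes. The initial key of $x$ is $0$ if $x=y_j$ for some $j\ge c$. Otherwise it is the minimum, over edges $(z,x)$ with $z$ frozen, of $b(z)$ plus the weight of the edge. Let $f(x)$ be the smaller of $b(x)$ and the final key of $x$. We claim that
\[
D_c(x)\le f(x)\le D_c(x)+(k+1)\eta .
\]
The lower bound follows from~\eqref{eq:range} and the inequality $D_c(x)\le D_c(z)+d(z,x)$. The upper bound is clear if $D_c(x)=T$. Otherwise, take a shortest path from $\{y_c,\dots,y_g\}$ to $x$. If all its nodes are active, the search finds it. If not, apply~\eqref{eq:frozen} to its last frozen node.

For active $x$, store $F_c(x)=\max\{f(x),a(x)\}$. This value lies in the range of $x$, and by~\eqref{eq:range} it satisfies the same two bounds as $f(x)$. Recurse on the indices of $I$ below $c$, giving each active $x$ the range $[a(x),F_c(x)]$. Then recurse on those above $c$, with the range $[F_c(x),b(x)]$. Since $D_i(x)$ is monotone in $i$, both calls satisfy~\eqref{eq:range} at depth $k+1$.

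To return $F_i(x)$, walk down the recursion tree towards $i$. If $x$ is frozen in the current call, return $b(x)$. If $x$ is active and $c=i$, return the stored value. The depth is at most $\lfloor\log_2g\rfloor$, so the error is at most $\delta$.

For the running time, consider the calls of one depth in which $x$ is active. The ranges of $x$ in these calls have disjoint interiors and length more than $\eta$, so there are at most $T/\eta$ such calls. We keep the ranges in one array, which we update and restore only at active nodes. Then a call costs $\tO(1)$, plus $\tO(1)$ for each active node and each edge incident to one. The total over all depths is $\tO(g+mT/\eta)=\tO(mT/\delta)$.
\end{proof}

\end{document}
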